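\documentclass[pre,aps,12pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Which properties of Finite-Size Lyapunov Exponents survive errors in the velocity data?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Finite-Size Lyapunov Exponents (FSLEs) are routinely computed from imperfect velocities, on grids much finer than the data. Simulations suggest that the resulting fields are multifractal and insensitive to noise. We prove a sharp form of both statements for every smooth, time-periodic, incompressible flow on the two-torus in which exponential stretching occurs. No uniform hyperbolicity, ergodicity or mixing is assumed. The scaling exponents of the FSLE field are expressed through the entropies and Lyapunov exponents of the true flow. They are stable under smooth errors with small time averages, which may be large, aperiodic and compressible. The tolerated error does not shrink as the initial separation tends to zero. If only $r$ derivatives of the error are controlled, one explicit spurious branch of exponents can appear, and an example shows that it does. Eddy diffusion acts on the scaling only by replacing the initial separation with the diffusive length, when this is larger.
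\end{abstract}

\maketitle

The Finite-Size Lyapunov Exponent (FSLE) is obtained from the time that two fluid particles need to separate from a distance $\delta_0$ to a distance $\delta_f$ \cite{Artale,Aurell}. Its maps are a standard tool for locating fronts and transport barriers in the ocean \cite{dOvidio}. Hern\'andez-Carrasco, L\'opez, Hern\'andez-Garc\'ia and Turiel \cite{HC} tested their reliability on a model of the Mediterranean Sea. Over four values of $\delta_0$ they found approximately multifractal histograms. They also found that the main features resist smoothing of the velocity, strong noise in the data, and eddy diffusion. These findings are numerical and concern one flow.

The available theory is local or holds for a fixed time. Haller \cite{Haller} showed that strongly hyperbolic coherent structures persist under velocity errors that are small in a time-weighted sense. Karrasch and Haller \cite{KH} related FSLE ridges to finite-time Lyapunov ridges under a non-degeneracy condition, and showed that the FSLE field generically has jumps. Finite-time error estimates are given in \cite{Balasuriya,Kaszas}. Those of \cite{Balasuriya}, for finite-time exponents, get worse when the grid is refined. None of these works controls the limit $\delta_0\to0$ with a fixed error in the data. In that limit the integration time diverges, and the computed trajectories lose all relation to the true ones.

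On the side of scaling, the link between separation times and large deviations of stretching is familiar from physical arguments on decaying tracers and vorticity \cite{Chertkov,Neufeld,Tsang}. The closest rigorous results for general surface maps concern topological entropy. It equals the growth rate of the area-averaged stretching for $C^\infty$ maps \cite{Kozlovski}. Zang \cite{Zang} extended this to $C^r$ surface diffeomorphisms with entropy at least $R/r$, where $R$ is the largest stretching rate. Burguet \cite{Burguet} proved that the entropy is continuous above the same threshold. These results deal with one moment of the stretching, and with the iterates of a single map.

Here we obtain the scaling exponents of all positive orders for the FSLE itself, and prove their stability uniformly in $\delta_0$, under time-dependent errors and diffusion. We also find the exact limit of this stability. The first half of the paper treats the dependence on scale and the second half treats noise. All results are analytical, and the proofs are in the appendices. They build on Yomdin's polynomial approximation of curves \cite{Yomdin}, on Katok's horseshoes \cite{Katok}, and on the splitting of orbits into expanding and neutral parts due to Buzzi, Crovisier and Sarig \cite{BCS} and to Burguet \cite{Burguet}.

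\section{Description of the flow and of the errors}

The true velocity $u(x,t)$ is smooth and incompressible on the torus $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. It is periodic in time, and the period is our time unit. We write $f$ for the flow map over one period. Chaotic regions, islands and homoclinic tangencies may coexist in any way. We only assume that
\begin{equation}
R=\lim_{n\to\infty}\frac1n\log\max_x\|\nabla f^n(x)\|>0 .
\end{equation}

The data are $u+w$. The error $w$ is measurable in time, and need not be periodic or incompressible. We describe it by an integer $r\ge2$ and two numbers $B$ and $\varepsilon$:
\begin{equation}
\int_k^{k+1}\|w(\cdot,t')\|_{C^r}\,dt'\le B,\qquad
\Big|\int_k^{k+t}w(x,t')\,dt'\Big|\le\varepsilon ,
\label{eq:error}
\end{equation}
for all $x$, all integers $k\ge0$ and all $t\in[0,1]$. Only $\varepsilon$ will have to be small. Bounds on derivatives of order $r$ may be read throughout as Lipschitz bounds on those of order $r-1$, so splines of degree $r$ are allowed.

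\section{Definition of FSLEs and of their scaling exponents}

As in \cite{HC}, a particle $X^0$ starts at $x$, and four neighbors $X^1,\dots,X^4$ start at $x\pm\delta_0e_1$ and $x\pm\delta_0e_2$. They obey
\begin{equation}
dX^i=(u+w)(X^i,t)\,dt+\sqrt{2D}\,dW^i ,
\end{equation}
with independent Brownian motions $W^i$ and an eddy diffusivity $D\ge0$. Separations are measured in the plane. Let $\tau(x)\in(0,\infty]$ be the first time at which some neighbor is at distance $\delta_f$ from $X^0$. The FSLE is
\begin{equation}
\Lambda(x)=\frac1{\tau(x)}\log\frac{\delta_f}{\delta_0}.
\end{equation}
Backward FSLEs are covered by reversing time. The distribution of $\Lambda$ is encoded in
\begin{equation}
Z(p)=\mathbb E\int_{\mathbb T^2}e^{-p\tau(x)}dx
=\mathbb E\int_{\mathbb T^2}\Big(\frac{\delta_0}{\delta_f}\Big)^{p/\Lambda(x)}dx,\qquad p>0,
\end{equation}
where $\mathbb E$ averages over the $W^i$. Larger values of $p$ select stronger ridges. The small parameter will be
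\begin{equation}
\rho=\frac{\max(\delta_0,\sqrt D)}{\delta_f},\qquad \ell=\log\frac1\rho .
\end{equation}

An ergodic invariant probability measure $\mu$ of $f$ has an entropy $h(\mu)$ and Lyapunov exponents $\pm\lambda(\mu)$, with $\lambda(\mu)\ge0$. We will use Ruelle's inequality $h\le\lambda$ \cite{Ruelle} and the identity $R=\sup_\mu\lambda(\mu)$ \cite{Schreiber}. Define
\begin{equation}
\zeta(p)=\inf_{\mu:\ \lambda(\mu)>0}\Big(1+\frac{p-h(\mu)}{\lambda(\mu)}\Big).
\label{eq:zeta}
\end{equation}
This function is concave, satisfies $p/R\le\zeta(p)\le1+p/R$, and depends only on the true flow. To interpret it, note that a pair following the statistics $\mu$ separates in a time $\ell/\lambda$, while fluid escapes from such orbits at the rate $\lambda-h$ \cite{KG}.

\section{Effect of scale and of velocity errors on FSLEs}

Our main result is proved in Appendices \ref{Ap:maps} to \ref{Ap:lower}.

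\begin{theorem}\label{th:main}
Fix $u$, $r\ge2$, and $B,p,\eta>0$. There are $\varepsilon_*,\delta_*,\rho_*>0$ such that
\begin{equation}
\rho^{\,\zeta(p)+\eta}\ \le\ Z(p)\ \le\ \rho^{\,\min\{\zeta(p),\,rp/R\}-\eta}
\label{eq:main}
\end{equation}
for every error satisfying Eq.~(\ref{eq:error}) with $\varepsilon\le\varepsilon_*$, every $\delta_f\le\delta_*$, and all $\delta_0>0$ and $D\ge0$ with $\rho\le\rho_*$.
\end{theorem}

The essential point is that $\varepsilon_*$ does not depend on $\delta_0$. The same data can be used on arbitrarily fine FSLE grids.

When $\zeta(p)\le rp/R$ the two bounds agree, and $\log Z(p)/\log\rho\to\zeta(p)$ as $\varepsilon$, $\delta_f$ and $\rho$ tend to zero, at any relative rates. This covers the following cases.

a) All $p>0$, if $w=0$, or if the errors are bounded in every $C^r$, since $r$ can then be chosen freely. Gaussian smoothing of $u$ over a length $\Delta$, the coarsening used in \cite{HC}, is of this kind. It has $\varepsilon=O(\Delta^2)$ and $B=2\sup_t\|u\|_{C^r}$.

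b) All $p>0$ for a given $r$, if the flow has an ergodic component of positive area with exponent $\lambda_0\ge R/r$. Pesin's formula $h=\lambda_0$ \cite{Pesin} then gives $\zeta(p)\le p/\lambda_0$.

c) All $p\ge R/(r-1)$ in any flow, because $\zeta(p)\le1+p/R$. The exponents of the strongest ridges are thus always reliable.

The scaling of the histogram follows (Appendix \ref{Ap:histogram}).

\begin{corollary}\label{cor}
Suppose that $\zeta$ is differentiable at $p$, and that $\zeta(p')\le rp'/R$ for $p'$ near $p$. Given $\eta>0$, let $\mathcal A$ be the expected area of the set where $|\tau/\ell-\zeta'(p)|\le\eta$. If $\varepsilon$, $\delta_f$ and $\rho$ are small enough, then
\begin{equation}
\Big|\frac{\log\mathcal A}{\log\rho}-\big(\zeta(p)-p\zeta'(p)\big)\Big|\le(p+1)\eta .
\end{equation}
\end{corollary}

By concavity, differentiability fails for at most countably many $p$. For $D=0$ one has $\tau/\ell=1/\Lambda$. The corollary then gives, to logarithmic accuracy, the law $P(\delta_0,\Lambda)\sim\delta_0^{\,2-\mathcal D(\Lambda)}$ proposed in \cite{HC}, with the spectrum
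\begin{equation}
\Lambda=\frac1{\zeta'(p)},\qquad \mathcal D(\Lambda)=2-\zeta(p)+p\,\zeta'(p).
\label{eq:spectrum}
\end{equation}
We make no claim about values of $\Lambda$ that are not of this form.

\section{Effect of noise and diffusion on FSLEs}

Consider first Gaussian noise of relative amplitude $\alpha$ on a fixed velocity grid, renewed independently at intervals $\Delta t$ and interpolated with $C^r$ functions. For any $\alpha$ and $\varepsilon$, Eq.~(\ref{eq:error}) holds during the time that matters, except with probability at most $C\ell^2e^{-c/\Delta t}$ (Appendix \ref{Ap:maps}). Here $B$, $C$ and $c$ do not depend on $\Delta t$ or $\rho$. Theorem \ref{th:main} therefore applies to arbitrarily strong noise that decorrelates fast enough. This is a rigorous form of the averaging mechanism by which \cite{HC} explained their results for $\alpha=10$. Noise frozen in time has no such cancellation, and is covered when its amplitude is small.

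The term $rp/R$ in Eq.~(\ref{eq:main}) describes a different danger, which comes from weak errors of short wavelength. It cannot be improved (Appendix \ref{Ap:sharp}).

\begin{theorem}\label{th:sharp}
The steady flow with stream function $\psi=\cos2\pi x_1+2\cos2\pi x_2$ has $\zeta(p)=1+p/R$. For any $r\ge2$ and $p,\eta,\varepsilon>0$ there is a smooth, incompressible, time-periodic error $w$ with $\sup_t\|w\|_{C^r}\le\varepsilon$ such that, for $D=0$,
\begin{equation}
Z(p)\ge\rho^{\,rp/R+\eta}
\end{equation}
whenever $\delta_f$ and $\rho$ are small enough, depending on $w$.
\end{theorem}

For this flow the worst-case exponent is thus exactly $\min\{\zeta(p),rp/R\}$, and the range in case c) is optimal. In terms of Eq.~(\ref{eq:spectrum}), the true exponents describe the separatrices, with $\Lambda=R$ and $\mathcal D=1$. The spurious branch describes filaments with $\Lambda=R/r$ and $\mathcal D=2$, which lie in a thin layer. Multifractality of a computed field is therefore not enough to show that its fine structure is real.

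Finally, diffusion enters Theorem \ref{th:main} only through $\rho$. Reducing $\delta_0$ below $\sqrt D$, the distance diffused in one period, leaves the scaling of the separation times unchanged. This proves, for the scaling laws, the effective observation scale noticed in \cite{HC}.

If $D$ is tied to the grid by Okubo's law $D\propto\delta_0^{1.15}$ \cite{Okubo}, then $\sqrt D\gg\delta_0$ on fine grids. At fixed $\delta_f$ we get $\ell/\log(\delta_f/\delta_0)\to0.575$. By Corollary \ref{cor}, each value $\Lambda$ in Eq.~(\ref{eq:spectrum}) is then multiplied by $1/0.575\simeq1.74$. Refining the grid does not remove this bias. This agrees qualitatively with the resolution-independent error found in \cite{HC}, although their range of scales is too short for a quantitative comparison.

\section{Conclusions}

For smooth periodic two-dimensional flows, the FSLE field has the scaling exponents (\ref{eq:zeta}). They can be recovered from smoothed or noisy velocities at any FSLE resolution. Errors with $r$ controlled derivatives can lower $\zeta(p)$ to $rp/R$ and no further, and diffusion replaces $\delta_0$ by $\max(\delta_0,\sqrt D)$.

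These results concern the statistics of the field, not its value at a given point, and the thresholds in Theorem \ref{th:main} are not explicit. The data may be aperiodic, but the reference flow is periodic and has no coasts. Bilinear interpolation, which was used in \cite{HC}, has $r=1$ and is not covered. The role of $r$ suggests using smoother interpolation when FSLEs are computed far below the resolution of the data.

\appendix

\section{From velocity errors to flow maps.}
\label{Ap:maps}

Positive constants $C$ and $c$ may change from line to line. They never depend on $\delta_0$, $\delta_f$, $D$ or the particular error. We assume $\varepsilon,\delta_f\le1$ and $\rho$ small. Using the same five Brownian paths for all $x$ does not change $Z$.

Let $T=\lceil\ell^2\rceil$. Let $\mathcal G$ be the event that $|W^i(k+t)-W^i(k)|\le\ell$ for all $i$, all $k<T$ and all $t\in[0,1]$. By the reflection principle, $\mathbb P(\mathcal G^c)\le CTe^{-\ell^2/4}$. Both this quantity and $e^{-pT}$ are smaller than any power of $\rho$. In particular, Eq.~(\ref{eq:error}) is only needed for $k<T$.

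Write $g_k$ for the flow map of $u+w$ from time $k$ to $k+1$, and $g_k^i$ for the same map with the noise $W^i$ included.

\begin{lemma}\label{lem:maps}
There is $\sigma=C\sqrt D\,\ell$ such that the following holds, on $\mathcal G$ and for $k<T$ where noise is involved. The maps $g_k$ and $g_k^i$ are diffeomorphisms. Their derivatives of orders $1,\dots,r$ and their inverse Jacobian matrices are bounded by $C$. Their $C^1$ distance to $f$ is at most $C(\sqrt\varepsilon+\sigma)^{1/2}$. Moreover $|g_k^i-g_k|\le\sigma$, and for $t\in[0,1]$
\begin{equation}
|X^i-X^0|(k+t)\le C|X^i-X^0|(k)+\sigma .
\label{eq:between}
\end{equation}
\end{lemma}

\begin{proof}
Subtracting $\sqrt{2D}\,[W^i(k+t)-W^i(k)]$ from $X^i$ gives an ordinary differential equation with a translated velocity field. Gronwall's inequality, applied to it and to its variational equations, gives everything except the distance to $f$.

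For that, take $D=0$. Cut $[k,k+t]$ into $j$ intervals, on each of which $\int(\|u\|_{C^1}+\|w\|_{C^1})\le C/j$. Freezing the position on each interval gives
\[
\Big|\int_k^{k+t}w(X(t'),t')\,dt'\Big|\le2j\varepsilon+C/j .
\]
With $j=\lceil\varepsilon^{-1/2}\rceil$, Gronwall's inequality yields $|g_k-f|\le C\sqrt\varepsilon$. The $C^1$ bounds follow from $\|\nabla F\|_\infty^2\le C\|F\|_\infty\|\nabla^2F\|_\infty$, applied to $F=g_k-f$ and $F=g_k^i-f$.
\end{proof}

Note that $\sigma\le C\rho\ell\,\delta_f$, so $\sigma/\delta_f$ tends to zero with $\rho$.

Grid noise has the form $w=\alpha\sum_a c_a(t)\,\xi_{a,j}\,\phi_a(x)$ for $j\Delta t\le t<(j+1)\Delta t$. The $\phi_a$ are finitely many $C^r$ vector fields, the $c_a$ are bounded, and the $\xi_{a,j}$ are independent standard Gaussians. The first integral in Eq.~(\ref{eq:error}) is at most $C\alpha\Delta t\sum|\xi_{a,j}|$, with $O(1/\Delta t)$ terms. By Chernoff's bound it exceeds a suitable fixed $B$ with probability at most $e^{-c/\Delta t}$. In the second integral, the coefficient of each $\phi_a$ is a partial sum of independent centered Gaussians of total variance $O(\alpha^2\Delta t)$, plus one term $O(\alpha\Delta t|\xi_{a,j}|)$. L\'evy's maximal inequality bounds the probability of exceeding $\varepsilon$ by $Ce^{-c/\Delta t}$. Summing over $k<T$ gives the estimate quoted in the text.

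\section{Counting the pieces of a material line.}
\label{Ap:count}

Let $g_0,g_1,\dots$ be any diffeomorphisms with the derivative bounds of Lemma \ref{lem:maps}, at $C^1$ distance at most $\kappa$ from $f$. Let $\gamma_0(s)$, $s\in[0,1)$, be a horizontal or vertical line with unit speed, and let $\gamma_{n+1}=g_n\circ\gamma_n$.

For $\delta\in\{1,\frac12,\frac14,\dots\}$, call a dyadic interval $I\subset[0,1)$ admissible at time $n$ if
\begin{equation}
|I|^j\sup_I|\gamma_k^{(j)}|\le\delta\qquad(1\le j\le r,\quad0\le k\le n).
\end{equation}
The maximal admissible intervals form a partition $\mathcal P_n^\delta$, and these partitions are nested in $n$. Let $I_n^\delta(s)$ be the element containing $s$. For $q>0$ put
\begin{equation}
L(q)=\sup_{\mu\ \rm ergodic}\big[h(\mu)+(q-1)\lambda(\mu)\big],\qquad P_*=\max\{L(q),\,qR/r\}.
\end{equation}
Since $R=\sup\lambda$ and $P_*>0$, we have $(q-1)R\le P_*$.

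\begin{proposition}\label{prop}
For every $P>P_*$ there are $\kappa>0$ and $C'$, independent of the sequence $(g_k)$ and of the line, such that for all $n$
\begin{equation}
\sum_{I\in\mathcal P_n^1}|I|^{1-q}=\int_0^1|I_n^1(s)|^{-q}\,ds\le C'e^{Pn}.
\end{equation}
\end{proposition}

In the proof $\eta\in(0,\frac12)$ is an auxiliary small number. The constants $C$ and $c$ do not depend on $\eta$, $\delta$, or the time scales $m$ and $N$ introduced below.

\emph{Preliminaries.} If the derivatives of a curve are at most $\delta\le1$, those of its image under $g_n$ are at most $C\delta$. From this and the definition,
\begin{equation}
c|I_n^\delta(s)|\le|I_{n+1}^\delta(s)|\le|I_n^\delta(s)|,\qquad
\delta|I_n^1(s)|\le|I_n^\delta(s)|\le|I_n^1(s)| .
\label{eq:nested}
\end{equation}
We measure the folding of the line at $s$ by
\[
d_n(s)=-\log\big(|I_n^1(s)|\,|\gamma_n'(s)|\big)\ge0 .
\]
It satisfies $|d_{n+1}-d_n|\le C_0$ for a constant $C_0\ge1$, and
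\begin{equation}
\delta e^{-d_n(s)}\le|I_n^\delta(s)|\,|\gamma_n'(s)|\le\min\{\delta,e^{-d_n(s)}\}.
\label{eq:defect}
\end{equation}
The \emph{weight} of a family of subintervals $J$ of $I$ is $\sum_J(|J|/|I|)^{1-q}$. Bounds on weights multiply under successive refinements. By Eq.~(\ref{eq:nested}), the descendants of an interval after $k$ iterations have number and weight at most $e^{Ck}$.

Take $m$ so large that $\eta m\ge\max(C_0,\log m)$ and
\[
M:=2\max_{k\le m}\|\nabla f^k\|_\infty\le e^{(R+\eta)m}.
\]
For small $\kappa$, each composition $G$ of at most $m$ consecutive maps has $\|\nabla G\|\le M$ and $\frac12\le\det\nabla G\le2$. In particular $\|\nabla G\|\ge\frac12$.

Let $I\in\mathcal P_t^\delta$ and $t\le k\le t+m$, and write $\gamma_k=G\circ\gamma_t$. Let $\Gamma_k$ be $\gamma_k|_I$, with $I$ rescaled to unit length. By the chain rule, $\Gamma_k^{(j)}=\nabla G(\gamma_t(s_0))\,\Gamma_t^{(j)}+O_m(\delta^2)$ for any $s_0\in I$. We can therefore fix $\delta=\delta(m)\le1/(100M)$ such that
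\begin{equation}
|\Gamma_k^{(j)}|\le2\delta\inf_{s\in I}\|\nabla G(\gamma_t(s))\|\le2M\delta\qquad(1\le j\le r).
\label{eq:linear}
\end{equation}
We omit this superscript $\delta$ in the next three lemmas.

\begin{lemma}[Folded steps]\label{lem:fold}
There is $c_0=c_0(r)>0$ with the following property. Put $H=\log(1/(c_0\delta))$ and let $I\in\mathcal P_t$. The intervals $J\in\mathcal P_{t+m}$, $J\subset I$, that contain a point $s$ with $d_k(s)\ge H$ for all $t\le k\le t+m$ have weight at most $e^{(P_*+C\eta)m}$.
\end{lemma}

\begin{proof}
Rescale $I$ to unit length, and group the intervals $J$ by their length $y$. Eq.~(\ref{eq:linear}) and maximality give $y>1/(4M)$, so there are at most $Cm$ groups. Let $c_1\le\frac14$ satisfy $2^{r-1}c_1^r\le c_0$. A group with $y\ge c_1M^{-1/r}$ has at most $1/y$ members, so its weight is at most $y^{-q}\le CM^{q/r}$.

Now let $y<c_1M^{-1/r}$. The dyadic parent $J'\subset I$ of $J$ is not admissible at time $t+m$. Hence
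\[
(2y)^j\sup_{J'}|\Gamma_k^{(j)}|>\delta
\]
for some $k\in(t,t+m]$ and some $j$. Since $2M(2y)^r\le1$, we have $j<r$.

Let $v$ be the largest power of two with $Myv^{r-1}\le c_0$. For $c_0<\frac14$ we have $2y\le v<1$. Cut $I$ into dyadic windows of length $v$. There are at most $C(My)^{1/(r-1)}$ of them, and each $J'$ lies in one.

For a given window and a given $k$, let $Q$ be the Taylor polynomial of degree $r-2$ of $F=y\Gamma_k'/\delta$ at the center. As $|F^{(r-1)}|\le2My$, on the window we have
\[
y^i|(F-Q)^{(i)}|\le2c_0\qquad(0\le i\le r-2).
\]
If $c_0\le2^{-r-2}$, it follows that $y^{j-1}\sup_{J'}|Q^{(j-1)}|\ge2^{-r-1}$. By equivalence of norms on polynomials, some component of $Q$ reaches a modulus $c_2=c_2(r)>0$ on $J'$. On the other hand, Eq.~(\ref{eq:defect}) and $J\subset I_k(s)$ give $|F(s)|\le c_0$, so $|Q(s)|\le3c_0$.

Choose $c_0$ with $3c_0<2^{-r}c_2$. That component of $Q$ must then have a complex root within distance $|J'|$ of $J'$. Otherwise each of its linear factors would vary in modulus by a factor at most $2$ on $J'$. The nonzero components have at most $2r$ roots in all, so there are at most $C$ intervals $J$ for each window and each $k$.

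The weight of the group is thus at most $Cm(My)^{1/(r-1)}y^{1-q}$. This is a power of $y$, so it is largest at an end of the range $1/(4M)\le y\le M^{-1/r}$. The total weight is at most $Cm^2\max\{M^{q-1},M^{q/r}\}$, which proves the lemma.
\end{proof}

Call the step $[t,t+m]$ \emph{taut} for $s$ if $d_k(s)\le b:=2\eta m$ for all $t\le k\le t+m$. The next lemma is a bounded-distortion count of the kind used in \cite{Burguet}.

\begin{lemma}[Taut steps]\label{lem:taut}
Let $I\in\mathcal P_t$ and $G=g_{t+m-1}\circ\dots\circ g_t$.

(i) If the step is taut for $s\in I$, the logarithms of the three numbers
\[
|I|/|I_{t+m}(s)|,\qquad|\gamma'_{t+m}(s)|/|\gamma_t'(s)|,\qquad\|\nabla G(\gamma_t(s))\|
\]
differ by at most $C\eta m$.

(ii) Fix a ball of radius $2\delta$ in $\mathbb T^2$. At most $e^{C\eta m}$ intervals of $\mathcal P_{t+m}$ contain a point $s\in I$ for which the step is taut and $\gamma_{t+m}(s)$ lies in the ball.
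\end{lemma}

\begin{proof}
Put $a_k=|\gamma'_{t+k}(s)|/|\gamma_t'(s)|$. By Eq.~(\ref{eq:defect}), $a_k$ is within a factor $e^b$ of $|I|/|I_{t+k}(s)|\ge1$. This compares the first two numbers, and shows that $a_k\ge e^{-b}$.

In the orthonormal frames tangent and normal to the curve, the Jacobian matrix of the first $k$ maps is
\[
\begin{pmatrix}a_k&\beta_k\\0&\Delta_k/a_k\end{pmatrix},\qquad0<\Delta_k\le2,\quad\beta_0=0 .
\]
Multiplying by the next triangular matrix gives
\[
|\beta_{k+1}/a_{k+1}-\beta_k/a_k|\le C/(a_ka_{k+1})\le Ce^{2b}.
\]
Hence $a_m\le\|\nabla G(\gamma_t(s))\|\le Cme^{2b}a_m$, which proves (i).

For (ii), rescale $I$ and write $\Gamma=\Gamma_{t+m}$ and $A=\inf_I\|\nabla G\circ\gamma_t\|$. By Eq.~(\ref{eq:linear}), $|\Gamma'|$ and $|\Gamma''|$ are at most $2\delta A$. At a point where the step is taut, Eq.~(\ref{eq:defect}) and the last bound on $a_m$ give $|\Gamma'|\ge\theta\delta A$, with $\theta=ce^{-3b}/m\le1$.

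Cut $I$ into $\lceil4/\theta\rceil$ equal windows. On a window containing such a point,
\[
|\Gamma(s')-\Gamma(s'')|\ge\tfrac12\theta\delta A\,|s'-s''| .
\]
The curve has length at most $2M\delta$, so it meets at most one lift of the ball to the plane. The relevant points of the window therefore lie in an interval of length $8/(\theta A)$. By Eq.~(\ref{eq:defect}), each interval to be counted has length at least $e^{-b}/(2A)$. Their total number is at most $Ce^b/\theta^2\le Cm^2e^{7b}\le e^{C\eta m}$.
\end{proof}

Let $N$ be a multiple of $m$. Call the block $[t,t+N]$ \emph{taut} for $s$ if at most a fraction $\eta$ of its $N/m$ consecutive steps fail to be taut.

\begin{lemma}[Taut blocks]\label{lem:block}
Take $N$ large enough, given $m$ and $\eta$, and then $\kappa$ small enough. For $I\in\mathcal P_t$, the intervals $J\in\mathcal P_{t+N}$, $J\subset I$, that contain a point for which the block is taut have weight at most $e^{(L(q)+C\eta)N}$.
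\end{lemma}

\begin{proof}
Let $\hat F$ be the map induced by $f^m$ on the compact space of pairs $(x,\pm v)$, with $v$ a unit vector. Consider the continuous function
\[
\varphi(x,\pm v)=q\log|\nabla f^m(x)v|-\log\|\nabla f^m(x)\| .
\]
An ergodic measure $\hat\nu$ of $\hat F$ projects to an ergodic measure of $f^m$. The average of its first $m$ images under $f$ is an ergodic measure $\mu$ of $f$. The fiber maps are circle homeomorphisms and add no entropy \cite{LW}, so $\hat\nu$ has entropy $mh(\mu)$. The ergodic theorem and subadditivity give
\[
\int\log|\nabla f^mv|\,d\hat\nu\le m\lambda(\mu)\le\int\log\|\nabla f^m\|\,d\hat\nu .
\]
By the variational principle \cite{Walters}, the topological pressure of $\varphi$ is the supremum of entropy plus $\int\varphi\,d\hat\nu$. It is therefore at most $mL(q)$.

Choose $\delta'\le\delta$ such that $\varphi$ varies by at most $1$ over distances $2\delta'$. Let $\mathcal S$ be a maximal set whose $\hat F$-orbits are pairwise more than $\delta'$ apart at some time $j\le N/m$. By the definition of pressure, for large $N$,
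\begin{equation}
\sum_{z\in\mathcal S}\exp\sum_{j<N/m}\varphi(\hat F^jz)\le e^{(L(q)+\eta)N}.
\label{eq:pressure}
\end{equation}

In each $J$ choose a point $s$ for which the block is taut. If $\kappa$ is small, there is $z\in\mathcal S$ such that the position and tangent direction of $\gamma_{t+jm}$ at $s$ are within $2\delta'$ of $\hat F^jz$ for all $j\le N/m$.

Fix $z$ and the set of taut steps, for which there are at most $2^{N/m}$ choices. Apply Lemma \ref{lem:taut}(ii) on the taut steps, and the bound $e^{Cm}$ on the others. This leaves at most $e^{C\eta N}$ intervals $J$. Next compare $(q-1)\log(|I_{t+jm}(s)|/|I_{t+(j+1)m}(s)|)$ with $\varphi(\hat F^jz)$. They differ by at most $C\eta m$ on a taut step, by Lemma \ref{lem:taut}(i), and by at most $Cm$ on any step. Hence
\[
(|J|/|I|)^{1-q}\le e^{C\eta N}\exp\sum_{j<N/m}\varphi(\hat F^jz).
\]
Summing with Eq.~(\ref{eq:pressure}) proves the lemma.
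\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Blocks that are neither folded nor taut may be frequent at a given scale, so we use several scales. Choose $m_1<m_2<\cdots$, $\lceil\eta^{-3}\rceil$ of them, each with its $\delta(m_i)$, $H_i$ and $N_i$. Choose them successively so that the ranges
\[
U_i=(\eta m_i,\ H_i+C_0N_i]
\]
are disjoint. Take $\kappa$ small enough for all of these scales. For each $s$ and $n$ there is an $i$ such that $d_k(s)\in U_i$ for at most $\eta^3n$ times $k<n$.

Fix this scale and cut $[0,n]$ into blocks of length $N=N_i$ and a remainder. Label a block \emph{folded} if $d_k(s)\ge H_i$ throughout it. Otherwise label it \emph{taut} if it is taut, and \emph{mixed} if it is not.

In a mixed block $d_k\le H_i+C_0N$ throughout. Each of its non-taut steps has a time with $d_k>2\eta m_i$. Since $d_k$ changes by at most $C_0$ per iteration, that step has at least $\eta m_i/(2C_0)$ times with $d_k>\eta m_i$, not counting its final time. A mixed block thus contains at least $c\eta^2N$ times with $d_k\in U_i$. The mixed blocks therefore have total length at most $C\eta n$.

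There are at most $3^{n/N}$ sequences of labels. Fix one with this bound on its mixed blocks. Apply Lemma \ref{lem:fold} to every step of a folded block, Lemma \ref{lem:block} to each taut block, and the bound $e^{CN}$ to the mixed blocks and the remainder. The initial partition has $\sum|I|^{1-q}=\delta^{-q}$. So the intervals of $\mathcal P_n^\delta$ that contain a point with these labels satisfy
\[
\sum|I|^{1-q}\le\delta^{-q}e^{CN}e^{(P_*+C\eta)n}.
\]
Finally $|I_n^1(s)|^{-q}\le|I_n^\delta(s)|^{-q}$. Summing over labels and scales gives $\int|I_n^1|^{-q}ds\le C'e^{(P_*+C\eta)n}$. It remains to choose $\eta$ with $C\eta<P-P_*$.
\end{proof}

\section{Upper bound in Theorem \ref{th:main}.}
\label{Ap:upper}

Fix $0<q<\min\{\zeta,rp/R\}$, where $\zeta=\zeta(p)$. For every ergodic measure, Eq.~(\ref{eq:zeta}) and $h\le\lambda$ give
\[
h+(q-1)\lambda=\frac q\zeta\big[h+(\zeta-1)\lambda\big]+\Big(1-\frac q\zeta\Big)(h-\lambda)\le\frac q\zeta\,p .
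\]
Thus $P_*<p$. By Lemma \ref{lem:maps}, for small $\varepsilon$, Proposition \ref{prop} applies with some $P<p$ to each sequence $g_k,g_{k+1},\dots$. Write $G_{k,n}=g_{n-1}\circ\dots\circ g_k$, acting on the plane.

\begin{lemma}\label{lem:square}
Let $0<8a<b\le1$. Let $n_k(y)$ be the first $n$ for which $G_{k,k+n}(y+[-a,a]^2)$ has diameter at least $b$. Then $\int_{\mathbb T^2}e^{-pn_k(y)}dy\le C(a/b)^q$.
\end{lemma}

\begin{proof}
The image of the square has the same diameter as the image of its boundary. So at time $n_k(y)$ some side has a point $s$ where it is stretched by at least $1/\vartheta$, with $\vartheta=8a/b<1$. For the closed horizontal or vertical line containing that side, $|I^1_{n_k(y)}(s)|\le\vartheta$. At the first time $n$ at which $|I_n^1(s)|\le\vartheta$, this interval has length at least $c\vartheta$, by Eq.~(\ref{eq:nested}). The midpoint of the side lies within $a\le\vartheta$ of it.

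As the midpoint runs along the line, the contribution of this side to the integral is therefore at most
\[
\sum_ne^{-pn}\sum_{\substack{I\in\mathcal P_n^1\\c\vartheta\le|I|\le\vartheta}}3\vartheta
\le C\vartheta^q\sum_ne^{-pn}\sum_{I\in\mathcal P_n^1}|I|^{1-q}\le C\vartheta^q .
\]
Integrate over parallel lines and add the four sides.
\end{proof}

Suppose that $\mathcal G$ holds and $\tau(x)<T$, and let $n=\lfloor\tau(x)\rfloor$. By Eq.~(\ref{eq:between}), two of the particles are at least $2c\delta_f$ apart at time $n$. One of them, $X$, is then at least $c\delta_f$ away from $G_{0,n}(x)$. Now
\begin{align*}
X(n)-G_{0,n}(x)={}&G_{0,n}(X(0))-G_{0,n}(x)\\
&+\sum_{k=1}^n\Big[G_{k,n}(X(k))-G_{k,n}\big(g_{k-1}(X(k-1))\big)\Big].
\end{align*}
In each of these $n+1\le T$ differences, the two arguments are within $a=\max(\delta_0,\sigma)$ of each other. One difference has size at least $b=c\delta_f/T$. Hence $k+n_k(X(k))\le\tau$ for some $k<T$, and
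\[
e^{-p\tau(x)}\le\sum_{i=0}^4\sum_{k<T}e^{-pk}\,e^{-pn_k(X^i(k))}.
\]
For small $\varepsilon$ and $\rho$, the map $x\mapsto X^i(k)$ is a diffeomorphism of $\mathbb T^2$ with Jacobian at least $e^{-pk/2}$, by Lemma \ref{lem:maps}. We change variables and apply Lemma \ref{lem:square}, with $a/b\le C\rho\ell^3$:
\[
Z(p)\le C(\rho\ell^3)^q+e^{-pT}+\mathbb P(\mathcal G^c).
\]
Taking $q$ within $\eta/2$ of $\min\{\zeta,rp/R\}$ gives the upper bound. \hfill$\square$

\section{Lower bound in Theorem \ref{th:main}.}
\label{Ap:lower}

Fix an ergodic measure $\mu$ with entropy $h$ and exponent $\lambda>0$, and a number $0<\eta'<\lambda/4$. We use Katok's theorem \cite{Katok} in the form stated in Section 2 of \cite{ACW}. It provides a compact invariant set $K$ with topological entropy at least $h-\eta'$ and a continuous invariant splitting $E^u\oplus E^s$. For some $n_0$, the stretching rates over $n_0$ iterations are everywhere within $\eta'$ of $\lambda$ on $E^u$, and of $-\lambda$ on $E^s$. If $\mu$ is carried by a periodic orbit, we take that orbit as $K$. Constants may now depend on $K$ and $\eta'$.

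\emph{Cones.} On each bundle use the norm $|v|_*=\prod_{j<n_0}|\nabla f^jv|^{1/n_0}$, in which the same rates hold for one iteration. Multiply the norm on $E^s$ by a small constant, so that the cone $|v^s|_*\le|v^u|_*$ contains $e_1$ or $e_2$ at every point of $K$. For $z\in K$, let $Q_k(\beta)$ be the parallelogram $\max(|v^u|_*,|v^s|_*)\le\beta$ centered at $f^kz$.

Given $\kappa'>0$, take $\beta$ small, and then $\varepsilon$ and $\rho$ small. On $\mathcal G$, each $g_k^i$ then differs on $Q_k(2\beta)$ from the affine approximation of $f$ at $f^kz$ by a map of size at most $\kappa'\beta$ and Lipschitz constant at most $\kappa'$. Put $\lambda_\pm=\lambda\pm2\eta'$. For small $\kappa'$, the triangle inequality gives two properties.

(i) If two points of $Q_k(2\beta)$ differ by a vector in the cone, so do their images under $g_k^i$. The unstable component is multiplied by a factor between $e^{\lambda_-}$ and $e^{\lambda_+}$. Since $|g_k^i-g_k^0|\le2\sigma$, the same holds when one point is moved by $g_k^i$ and the other by $g_k^0$, provided that their distance exceeds a fixed multiple of $\sigma$.

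(ii) If a curve with all its chords in the cone crosses $Q_k(\beta)$ in the unstable direction, its image contains such a curve crossing $Q_{k+1}(\beta)$.

Let $n=\lceil(\ell+3\log\ell)/\lambda_-\rceil<T$. Let $V(z)$ be the set of $x$ with $X^0(k)\in Q_k(\beta)$ for all $0\le k\le n$. It depends on the noise only through $W^0$. Applying (i) and (ii) to the segments of $Q_0(\beta)$ parallel to $E^u$ shows that $V(z)$ has area at least $c\beta^2e^{-n\lambda_+}$.

By the definition of topological entropy, for small $\beta$ and all large $n$ there are at least $e^{n(h-2\eta')}$ points $z\in K$ such that any two have disjoint $Q_k(\beta)$ at some time $k\le n$. Their sets $V(z)$ are disjoint.

\emph{Separation.} Choose $\delta_*$ so that the $\delta_*$-neighborhood of every $Q_k(\beta)$ lies in $Q_k(2\beta)$. Fix a path $W^0$ obeying the bounds in $\mathcal G$, and a point $x\in V(z)$. We claim that $\tau(x)\le n$ with conditional probability at least $\frac12$. If $\tau(x)>n$, all the neighbors are in $Q_k(2\beta)$ for $k\le n$. Let $C_1$ be a large constant.

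Suppose first that $\delta_0\ge C_1\sigma$, so that $\delta_0=\rho\delta_f$. On $\mathcal G$, apply (i) to a neighbor whose initial displacement is in the cone. Its distance from $X^0$ at time $n$ is at least $c\delta_0e^{n\lambda_-}\ge c\ell^3\delta_f>\delta_f$. So $\tau>n$ is impossible on $\mathcal G$.

Suppose now that $\delta_0<C_1\sigma$, so that $\rho\delta_f\le C\sqrt D\,\ell$. On $\mathcal G$ we have $|X^1(1)-X^0(1)|\le C_2\sigma$. Fix also the increments of $W^1$ after time $1$, obeying the bounds in $\mathcal G$. Let $Y$ be the set of positions at time $1$, within $C_2\sigma$ of $X^0(1)$, from which $X^1(k)$ stays within $\delta_f$ of $X^0(k)$ for $1\le k\le n$. By (i), each line parallel to $E^u$ meets $Y$ in a set of diameter at most $C\delta_fe^{-n\lambda_-}$. Thus
\[
{\rm area}(Y)\le C\sigma\,\delta_f\,\rho\,\ell^{-3}\le CD/\ell .
\]
The density $\Theta$ of $X^1(t)$ in the plane satisfies
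\[
\frac d{dt}\|\Theta\|_2^2\le-2D\|\nabla\Theta\|_2^2+\|\nabla\cdot w\|_\infty\|\Theta\|_2^2 .
\]
Nash's inequality $\|\Theta\|_2^4\le C\|\nabla\Theta\|_2^2\|\Theta\|_1^2$ \cite{Nash} then gives $\|\Theta(1)\|_2^2\le C/D$. The position $X^1(1)$ is independent of the noise that we have fixed. By the Cauchy--Schwarz inequality, it lies in $Y$ with probability at most $C\ell^{-1/2}$. This proves the claim.

We conclude that $Z(p)\ge c\beta^2e^{-n(\lambda-h+p+4\eta')}$. Therefore
\[
\frac{\log Z(p)}{\log\rho}\le\frac{\lambda-h+p+4\eta'}{\lambda-2\eta'}+O\Big(\frac{\log\ell}{\ell}\Big).
\]
Choosing $\mu$ close to the infimum in Eq.~(\ref{eq:zeta}), and then $\eta'$ small, completes the proof of Theorem \ref{th:main}. \hfill$\square$

\section{Scaling of the histogram.}
\label{Ap:histogram}

Corollary \ref{cor} follows from the usual tilting argument of large deviation theory. Put $\theta=\zeta'(p)$, and choose a small $a>0$ with $\zeta(p\pm a)\ge\zeta(p)\pm a\theta-a\eta/2$. Apply Theorem \ref{th:main} at $p$ and $p\pm a$, with accuracy $\eta'=\min(a\eta/8,\eta/2)$.

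The region $\tau/\ell>\theta+\eta$ contributes at most $\rho^{a(\theta+\eta)}Z(p-a)$ to $Z(p)$. The region $\tau/\ell<\theta-\eta$ contributes at most $\rho^{-a(\theta-\eta)}Z(p+a)$. Both bounds are at most $\rho^{\zeta(p)+3a\eta/8}$, which is negligible compared with $Z(p)$. Hence
\[
\tfrac12Z(p)\,\rho^{-p(\theta-\eta)}\le\mathcal A\le Z(p)\,\rho^{-p(\theta+\eta)},
\]
and Eq.~(\ref{eq:main}) gives the result. \hfill$\square$

\section{An error that creates spurious filaments.}
\label{Ap:sharp}

We prove Theorem \ref{th:sharp}. Creating entropy by small oscillations along a separatrix is a classical idea \cite{Misiurewicz,Newhouse,Buzzi}. We count the orbits by the anti-integrable method of \cite{Aubry}.

The ergodic measures of the steady flow lie on fixed points or closed streamlines. Only those on the two saddles have $\lambda>0$. They have $h=0$ and $\lambda=R=4\sqrt2\pi^2$, so $\zeta(p)=1+p/R$.

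Put $E=1-\psi$. For $0<E<2$, the streamline in $0<x_2<\frac12$ is a closed graph over $x_1$, with period
\[
\mathcal T(E)=\frac1{2\pi}\int_0^1\frac{dx_1}{\sqrt{(1+E+\cos2\pi x_1)(3-E-\cos2\pi x_1)}} .
\]
Expanding near $x_1=\frac12$ gives $\mathcal T(E)=R^{-1}\log(1/E)+O(1)$ and $E\,\mathcal T'(E)\to-1/R$ as $E\to0$. Near the point $(0,\frac14)$ of the separatrix we use coordinates $(\theta,E)$, where $\theta$ is the travel time from $x_1=0$. These coordinates preserve area.

\emph{The error.} For a large integer $n$, define a small $A$ by $\mathcal T(A)=n$, and let $\omega=(nA)^{1/r}$. Let $\chi$ be a fixed smooth cutoff, supported in the coordinate patch and equal to $1$ for $|\theta|,|E|\le b_0$. Let $v$ be the velocity field with stream function $\pm A\omega\chi\cos(\theta/\omega)$. Then $\|v\|_{C^r}\le CA\omega^{-r}=C/n$. With the right sign, its time-one map is
\[
S(\theta,E)=\big(\theta,\ E+A\sin(\theta/\omega)\big)\qquad(|\theta|\le b_0,\ |E|\le2A).
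\]
Let $\Phi_t$ be the flow of $u$, and let $\beta(t)$ be a smooth bump in $(0,1)$ with unit integral. Set $w=\beta(t)(\Phi_t)_*v$ on $[0,n]$ and extend it with period $n$. This error is incompressible and has $\|w\|_{C^r}\le C/n$. The period map of $u+w$ is $G=f^n\circ S$.

\emph{Its entropy.} Define $e(y)$ by $n-\mathcal T(Ae(y))=y$. As $n\to\infty$, $e(y)\to\exp(Ry)$ uniformly on bounded sets. Fix $b\le b_0$ such that $|e(y)-1|\le\frac14$ for $|y|\le2b$ and all large $n$. Suppose that a sequence $\theta_k\in[-b,b]$, $k\in\mathbb Z$, satisfies
\[
e(\theta_{k+1}-\theta_k)-e(\theta_k-\theta_{k-1})=\sin(\theta_k/\omega).
\]
Then $(\theta_k,Ae(\theta_k-\theta_{k-1}))$ is an orbit of $G$, because $f^n$ advances $\theta$ by $n-\mathcal T(E)$ after one turn. For any integers $j_k$ with $|j_k|\le b/(2\pi\omega)-1$, the map
\[
\theta_k\mapsto\omega\Big(2\pi j_k+\arcsin\big[e(\theta_{k+1}-\theta_k)-e(\theta_k-\theta_{k-1})\big]\Big)
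\]
sends $[-b,b]^{\mathbb Z}$ continuously into itself. By the Schauder--Tychonoff theorem it has a fixed point, which is such a sequence. All the orbits obtained in this way form a compact invariant set. This set factors onto the full shift on the symbols $j_k$, since $|\theta_k/\omega-2\pi j_k|\le\pi/6$.

The topological entropy of $G$ is therefore at least $\log(c/\omega)=nR/r-O(\log n)$. By the variational principle and Ruelle's inequality, $G$ has an ergodic measure whose entropy and exponent, per unit time, satisfy
\[
\lambda_n\ge h_n\ge R/r-o(1)\qquad(n\to\infty).
\]

\emph{Its exponents.} Apply Appendix \ref{Ap:lower} with the periodic flow $u+w$ as the reference flow. For any $p,\eta>0$ and for small enough $\delta_f$ and $\rho$,
\begin{equation}
Z(p)\ge\rho^{\,1+(p-h_n)/\lambda_n+\eta/2}.
\label{eq:spurious}
\end{equation}
Compare this with the upper bound of Theorem \ref{th:main} for the reference flow $u$, at $p_1=R/(r-1)$. There $\zeta(p_1)=rp_1/R=r/(r-1)$, and the error tends to zero as $n\to\infty$. We obtain
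\[
\frac{p_1-h_n}{\lambda_n}\ge\frac1{r-1}-o(1),
\]
which forces $\lambda_n\le R/r+o(1)$. Thus $h_n$ and $\lambda_n$ both tend to $R/r$, and $1+(p-h_n)/\lambda_n\to rp/R$. Taking $n$ large in Eq.~(\ref{eq:spurious}) proves Theorem \ref{th:sharp}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Artale}
V.~Artale, G.~Boffetta, A.~Celani, M.~Cencini, and A.~Vulpiani. Dispersion of passive tracers in closed basins: Beyond the diffusion coefficient. {\em Physics of Fluids}, 9:3162--3171, 1997.

\bibitem{Aubry}
S.~Aubry and G.~Abramovici. Chaotic trajectories in the standard map. The concept of anti-integrability. {\em Physica D}, 43:199--219, 1990.

\bibitem{Aurell}
E.~Aurell, G.~Boffetta, A.~Crisanti, G.~Paladin, and A.~Vulpiani. Predictability in the large: an extension of the concept of Lyapunov exponent. {\em Journal of Physics A}, 30:1--26, 1997.

\bibitem{ACW}
A.~Avila, S.~Crovisier, and A.~Wilkinson. $C^1$ density of stable ergodicity. {\em Advances in Mathematics}, 379:107496, 2021. arXiv:1709.04983.

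\bibitem{Balasuriya}
S.~Balasuriya. Uncertainty in finite-time Lyapunov exponent computations. {\em Journal of Computational Dynamics}, 7:313--337, 2020.

\bibitem{Burguet}
D.~Burguet. Maximal measure and entropic continuity of Lyapunov exponents for $C^r$ surface diffeomorphisms with large entropy. {\em Annales Henri Poincar\'e}, 25, 2024. arXiv:2202.07266.

\bibitem{Buzzi}
J.~Buzzi. $C^r$ surface diffeomorphisms with no maximal entropy measure. {\em Ergodic Theory and Dynamical Systems}, 34, 2014. arXiv:1205.4096.

\bibitem{BCS}
J.~Buzzi, S.~Crovisier, and O.~Sarig. Continuity properties of Lyapunov exponents for surface diffeomorphisms. {\em Inventiones Mathematicae}, 230:767--849, 2022.

\bibitem{Chertkov}
M.~Chertkov. On how a joint interaction of two innocent partners (smooth advection and linear damping) produces a strong intermittency. {\em Physics of Fluids}, 10:3017--3019, 1998.

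\bibitem{dOvidio}
F.~d'Ovidio, V.~Fern\'andez, E.~Hern\'andez-Garc\'ia, and C.~L\'opez. Mixing structures in the Mediterranean Sea from finite-size Lyapunov exponents. {\em Geophysical Research Letters}, 31:L17203, 2004.

\bibitem{Haller}
G.~Haller. Lagrangian coherent structures from approximate velocity data. {\em Physics of Fluids}, 14:1851--1861, 2002.

\bibitem{HC}
I.~Hern\'andez-Carrasco, C.~L\'opez, E.~Hern\'andez-Garc\'ia, and A.~Turiel. How reliable are Finite-Size Lyapunov Exponents for the assessment of ocean dynamics? arXiv:1009.2419, 2010.

\bibitem{KG}
H.~Kantz and P.~Grassberger. Repellers, semi-attractors, and long-lived chaotic transients. {\em Physica D}, 17:75--86, 1985.

\bibitem{KH}
D.~Karrasch and G.~Haller. Do finite-size Lyapunov exponents detect coherent structures? {\em Chaos}, 23:043126, 2013.

\bibitem{Kaszas}
B.~Kasz\'as and G.~Haller. Universal upper estimate for prediction errors under moderate model uncertainty. {\em Chaos}, 30:113144, 2020.

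\bibitem{Katok}
A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. {\em Publications Math\'ematiques de l'IH\'ES}, 51:137--173, 1980.

\bibitem{Kozlovski}
O.~S. Kozlovski. An integral formula for topological entropy of $C^\infty$ maps. {\em Ergodic Theory and Dynamical Systems}, 18:405--424, 1998.

\bibitem{LW}
F.~Ledrappier and P.~Walters. A relativised variational principle for continuous transformations. {\em Journal of the London Mathematical Society}, 16:568--576, 1977.

\bibitem{Misiurewicz}
M.~Misiurewicz. On non-continuity of topological entropy. {\em Bulletin de l'Acad\'emie Polonaise des Sciences}, 19:319--320, 1971.

\bibitem{Nash}
J.~Nash. Continuity of solutions of parabolic and elliptic equations. {\em American Journal of Mathematics}, 80:931--954, 1958.

\bibitem{Neufeld}
Z.~Neufeld, C.~L\'opez, E.~Hern\'andez-Garc\'ia, and T.~T\'el. Multifractal structure of chaotically advected chemical fields. {\em Physical Review E}, 61:3857--3866, 2000.

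\bibitem{Newhouse}
S.~Newhouse. Topological entropy and Hausdorff dimension for area preserving diffeomorphisms of surfaces. {\em Ast\'erisque}, 51:323--334, 1978.

\bibitem{Okubo}
A.~Okubo. Oceanic diffusion diagrams. {\em Deep Sea Research}, 18:789--802, 1971.

\bibitem{Pesin}
Ya.~B. Pesin. Characteristic Lyapunov exponents and smooth ergodic theory. {\em Russian Mathematical Surveys}, 32(4):55--114, 1977.

\bibitem{Ruelle}
D.~Ruelle. An inequality for the entropy of differentiable maps. {\em Boletim da Sociedade Brasileira de Matem\'atica}, 9:83--87, 1978.

\bibitem{Schreiber}
S.~J. Schreiber. On growth rates of subadditive functions for semiflows. {\em Journal of Differential Equations}, 148:334--350, 1998.

\bibitem{Tsang}
Y.-K. Tsang, E.~Ott, T.~M. Antonsen, and P.~N. Guzdar. Intermittency in two-dimensional turbulence with drag. {\em Physical Review E}, 71:066313, 2005.

\bibitem{Walters}
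P.~Walters. {\em An Introduction to Ergodic Theory}. Springer, New York, 1982.

\bibitem{Yomdin}
Y.~Yomdin. Volume growth and entropy. {\em Israel Journal of Mathematics}, 57:285--300, 1987.

\bibitem{Zang}
Y.~Zang. Entropy formula for surface diffeomorphisms. arXiv:2602.10033, 2026.

\end{thebibliography}

\end{document}
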